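\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tK}{\widetilde{\mathcal K}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\median}{median}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Small eigenvalues under a collapse along orbits]{The Small Eigenvalues of the $p$-Form Laplacian Under a Collapse Along the Orbits of a Compact Group}
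\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the collapse of a closed manifold along the orbits of any compact group of isometries, we give a topological formula for the number of small eigenvalues of the $p$-form Laplacian and for the order of each of them. A lower bound for this number stated by Lott turns out to be false, and we correct it.
\end{abstract}
\maketitle

\section{Introduction}

When a closed Riemannian manifold collapses, some positive eigenvalues of its $p$-form Laplacian may tend to zero. One would like to know how many do so, and how fast. Under two-sided curvature bounds this is studied in \cite{CC}, \cite{Jflow}, \cite{L1} and \cite{L2}. For the adiabatic limit of a fiber bundle the answer is given by the Leray spectral sequence \cite{MM}, \cite{F}, and there is an extension to Riemannian foliations \cite{AK}. With only a lower bound on the sectional curvature, the fibers of a collapse can vary in dimension and much less is known. (For examples in which the diameter is unbounded, see \cite{AT}.)

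The standard collapses of this kind come from group actions. Let a compact Lie group $G$, with a left-invariant metric, act isometrically on a closed connected $n$-manifold $(M,g)$. Let $\pi:M\to X=G\backslash M$ be the quotient map. The identification of $M$ with $G\backslash(\epsilon G\times M)$ gives a metric $g_\epsilon$ on $M$, the Cheeger deformation of $g$. If $G$ is connected and its metric is bi-invariant, then $(M,g_\epsilon)$ converges to $X$ as $\epsilon\to0$, with curvature bounded below \cite{Y}. Let $\lambda_{p,1}(\epsilon)\le\lambda_{p,2}(\epsilon)\le\dots$ be the eigenvalues of its Laplacian on exact $p$-forms. Call $\lambda_{p,j}$ \emph{small} if it tends to zero with $\epsilon$.

Takahashi \cite{T} found small eigenvalues for a circle action on an even-dimensional sphere. For a general action, \cite[Theorem 1]{L} states that there are at least $\dim\Ker(\HH^p(X;\R)\to\HH^p(M;\R))$ of them. Jammes \cite[Section 5]{J} raised the question of whether the list in \cite{L} is complete. We will see in Proposition \ref{false} that the stated bound already fails for a circle action on $S^6$. In this paper we determine the exact number of small eigenvalues, and their orders, for every action.

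Put $s=\log(1/\epsilon)$, $\ell_0=1+s$ and $\ell_{i+1}=1+\log\ell_i$. Let $\Lambda$ be the group of \emph{monomials} $\phi=e^{as}\ell_0^{a_0}\cdots\ell_k^{a_k}$ with rational exponents, ordered by growth as $s\to\infty$. Write $a(\phi)=a$. We adjoin symbols $0$ and $\infty$, with $a(0)=-\infty$ and $a(\infty)=\infty$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $s$.

A \emph{system} is a family $\{K_\phi\}_{\phi\in\Lambda}$ with compatible maps $K_\phi\to K_\psi$ for $\phi\le\psi$. A system of finite-dimensional vector spaces is \emph{tame} if there is a finite set of \emph{jumps} in $\Lambda$ such that $K_\phi\to K_\psi$ is bijective whenever $(\phi,\psi]$ contains no jump. It is then a direct sum of systems $\R[\beta,\delta)$, equal to $\R$ for $\beta\le\phi<\delta$ and to zero elsewhere. The intervals $[\beta,\delta)$ are its \emph{bars}. A bar is \emph{finite} if $\delta\neq\infty$.

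In (\ref{W}) we define a system $\cW$ of constructible complexes on $X$. It vanishes for small $\phi$ and equals $R\pi_*\R$ for large $\phi$. It is obtained from $R\pi_*\R$ by an explicit truncation along each orbit type stratum, and does not involve any metric.

\begin{theorem}\label{main}
Let $[\beta_j,\delta_j)$, $1\le j\le J_p$, be the finite bars of the system $\mathbb H^p(X;\cW_\phi)$, numbered so that $\beta_j/\delta_j$ is nondecreasing. Then
\[
\lambda_{p,j}(\epsilon)\asymp\frac{\beta_j(s)}{\delta_j(s)}\quad\text{for }j\le J_p,
\qquad\text{and}\qquad
\liminf_{\epsilon\to0}\lambda_{p,J_p+1}(\epsilon)>0 .
\]
In particular, there are exactly $J_p$ small eigenvalues on exact $p$-forms.
\end{theorem}

Much of the answer can be put in familiar terms. For $u\in\Z$, let $\cP_u$ be the perverse truncation \cite{BBD} of $R\pi_*\R$ which allows stalk cohomology in degrees at most $(u-m)/2$ on the $m$-dimensional strata. These are the truncations for Kashiwara's self-dual t-structure \cite{K}. Let $\mathrm{IH}^*(X)$ be intersection cohomology with real coefficients and with perversity $\lfloor(l-1)/2\rfloor$ in codimension $l$.

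\begin{theorem}\label{cons}
\begin{enumerate}
\item Each small eigenvalue is $\epsilon^{r+o(1)}$ for an integer $r\ge0$. For $r\ge1$, the number of such eigenvalues on exact $p$-forms is the number of bars of length $r$ of $\{\mathbb H^p(X;\cP_u)\}_{u\in\Z}$.
\item $J_p$ is at least the dimension of the image of $\Ker(\HH^p(X;\R)\to\HH^p(M;\R))$ in $\mathrm{IH}^p(X)$.
\item Let $G=U(1)$ act nontrivially, with fixed components $F$ of codimensions $2q_F$. Let $\iota$ be the inclusion of their complement in $X$, and let $\cI_r$ be $R\iota_*\R$ truncated along each $F$ to degrees at most $q_F-r$. Then every small eigenvalue is comparable to $\epsilon$ or to $\epsilon^2$, and
\begin{align*}
\mathrm b_p(M)+J_p+J_{p+1}={}&\dim\mathbb H^p(X;\cI_1)+\dim\mathbb H^{p-1}(X;\cI_2)\\
&+\sum_{q_F\ \mathrm{even}}\mathrm b_{p-q_F}(F).
\end{align*}
\end{enumerate}
\end{theorem}

Section \ref{s2} contains the proof of Theorem \ref{main}. Near an orbit, a dilation of the slice has the same effect as a change of $\epsilon$. This reduces the local problem to weighted inequalities on a half-line, as in Cheeger's computation of the $L^2$-cohomology of a cone \cite{C}. Sheaf theory then assembles the local answers. In Section \ref{s3} we prove Theorem \ref{cons} and give examples with eigenvalues of orders $1/\log\frac1\epsilon$ and $1/(\log\frac1\epsilon\,\log\log\frac1\epsilon)$. These show that the perverse filtration alone does not count the small eigenvalues. Section \ref{s4} consists of remarks, including a direct proof of the counterexample.

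\section{Proof of Theorem \ref{main}}\label{s2}

We begin with the definition of $\cW$. Let $\mu\in\Z$ and $0\le\beta<\delta\le\infty$. Put
\[
b=e^{-\mu s}\beta,\quad c=e^{-\mu s}\delta,\quad I_+=1+\int_0^sb,\quad I_-=\Big(1+\int_0^sc^{-1}\Big)^{-1},
\]
and define $\beta^+\in\Lambda$ by
\begin{equation}\label{delay}
\beta^+\asymp e^{\mu s}\median\big(I_-,\sqrt{bc},I_+\big).
\end{equation}
If $b=0$ and $c=\infty$ then the median is taken to be $1$. The right side is comparable to a monomial. Indeed, $I_+\asymp1$ if $b$ is integrable, and $I_+\asymp b$ if $a(b)>0$. Otherwise $I_+\asymp b\ell_0\cdots\ell_i$, where $\ell_i$ is the first factor whose exponent in $b$ is not $-1$. The same applies to $I_-^{-1}$. It follows that $\beta^+$ is nondecreasing in $\beta$ and in $\delta$, that $\beta\le\beta^+\le\delta$, and that
\begin{equation}\label{cases}
\beta^+=\beta\ \text{ if }a(\beta)>\mu,\qquad
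\beta^+=\delta\ \text{ if }a(\delta)<\mu,\qquad
a(\beta^+)=\mu\ \text{ otherwise}.
\end{equation}

For a tame system $K=\bigoplus\R[\beta,\delta)$, put $\sigma_\mu K=\bigoplus\R[\beta^+,\delta)\subset K$. A nonzero map $\R[\beta_1,\delta_1)\to\R[\beta_2,\delta_2)$ forces $\beta_2\le\beta_1$ and $\delta_2\le\delta_1$, and hence $\beta_2^+\le\beta_1^+$. So $\sigma_\mu K$ does not depend on the decomposition. By (\ref{cases}), $(\sigma_\mu K)_\phi$ is $K_\phi$ if $a(\phi)>\mu$, and is zero if $a(\phi)<\mu$.

Let $i_m:X_m\to X$ be the inclusion of the union of the $m$-dimensional orbit type strata. The set $U_m=\bigcup_{m'\ge m}X_{m'}$ is open. By the slice theorem, the orbit over $x\in X_m$ has a neighborhood
\begin{equation}\label{slice}
\R^m\times N,\qquad N=G\times_HV,\qquad V^H=0,\qquad \nu=\dim N=n-m .
\end{equation}
Let $r$ be the fiber norm on $N$, and put $L=\{r=1\}$ and $N'=\{r>1\}$. Both are empty if $V=0$. Thus $X$ is a topologically stratified space with links $G\backslash L$. We use two standard facts \cite[V.3]{B} about complexes that are constructible for this stratification. They are preserved by $Ri_{m*}i_m^*$, and their hypercohomology over a stratified product $\R^k\times\Sigma$ is the same as over $\Sigma$.

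Put $k_m(\phi)=\lfloor(a(\phi)+\nu)/2\rfloor$. Let $F$ be a system of complexes of sheaves on $X_m$ whose cohomology sheaves $\mathcal H^k(F)$ are locally constant and tame. Define $(\sigma F)_\phi\subset F_\phi$ to be everything in degrees below $k_m(\phi)$ and zero in degrees above it. In degree $k=k_m(\phi)$, it consists of the cocycles whose class lies in $(\sigma_{2k-\nu}\mathcal H^k(F))_\phi$. Then $\mathcal H^k(\sigma F)=\sigma_{2k-\nu}\mathcal H^k(F)$ for all $k$.

Let $\cA$ be the direct image under $\pi$ of the complex of $L^2_{loc}$ forms with $L^2_{loc}$ differential. It represents $R\pi_*\R$. Write $\Fib=\Cone[-1]$, and compute derived direct images with the Godement resolution. Starting from the constant system $\cK^{n+1}=\cA$, put
\begin{equation}\label{W}
\cK^m=\Fib\Big(\cK^{m+1}\to Ri_{m*}\big(i_m^*\cK^{m+1}/\sigma\,i_m^*\cK^{m+1}\big)\Big),\qquad\cW=\cK^0 .
\end{equation}
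Thus $\cK^m\simeq\cK^{m+1}$ on $U_{m+1}$, and $i_m^*\cK^m\simeq\sigma\,i_m^*\cK^{m+1}$. By induction, each $\cK^m$ is constructible and has finitely many jumps, at which $a(\phi)$ is an integer. On $U_m$, the complex $\cK^m_\phi$ is acyclic for $a(\phi)<-n$. For large $\phi$ we have $\cW_\phi\simeq\cA$.

The next lemma explains (\ref{delay}).

\begin{lemma}\label{ric}
Suppose that $c\neq\infty$, and let $y$ solve $(cy')'=by$, $y(0)=0$, $y'(0)=1$. The minimum of $\int_0^s(cu'^2+bu^2)$, subject to $u(0)=0$ and $u(s)=1$, is attained at $y/y(s)$. Its value $\kappa=cy'/y$ satisfies $e^{\mu s}\kappa\asymp\beta^+$ for $s\ge1$.
\end{lemma}
\begin{proof}
The first assertion and the formula for $\kappa$ follow by integrating by parts. If $b=0$ then $\kappa=(\int_0^sc^{-1})^{-1}\asymp I_-$, as required. Otherwise put $\gamma=\sqrt{bc}$. Then
\[
\kappa'=b-\kappa^2/c=b\,(1-\kappa^2/\gamma^2).
\]
We show that every positive solution on $[1,\infty)$ is comparable to the median. The substitution $(\kappa,b,c)\mapsto(1/\kappa,1/c,1/b)$ preserves the equation and inverts the median. So we may assume that $\gamma$ is eventually nondecreasing. The median is then comparable to $\min(\gamma,I_+)$.

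We have $\kappa\lesssim I_+$ because $\kappa'\le b$, and $\kappa\lesssim\gamma$ because $\kappa$ decreases wherever it exceeds $\gamma$. Put $w=I_+$ if $I_+\lesssim\gamma$, and $w=\gamma$ if $\gamma=o(I_+)$. Then $w\lesssim\gamma$ and $w'\lesssim b$. In the second case this follows from l'H\^opital's rule, since $\gamma'/b$ has a limit in $[0,\infty]$. Hence a small positive multiple of $w$ is a subsolution, and $\kappa\gtrsim w$.
\end{proof}

We turn to the metrics. Write $g_{(s)}=g_{e^{-s}}$. Let $\mathfrak X_j$ be the vector fields induced by an orthonormal basis of the Lie algebra. Pulling back covectors to $\epsilon G\times M$ shows that the dual metric is $g^*+e^{2s}\sum_j\mathfrak X_j\otimes\mathfrak X_j$. Hence
\begin{equation}\label{cometric}
g_{(s)}^*=g_{(0)}^*+(e^{2s}-1)\sum_j\mathfrak X_j\otimes\mathfrak X_j .
\end{equation}
We use (\ref{cometric}) to define $g_{(s)}$ on any $G$-manifold $Y$, starting from any smooth metric $g_{(0)}$. On a compact set, a change of $g_{(0)}$ or a bounded change of $s$ alters $g_{(s)}$ by a factor that is bounded uniformly in $s$. By \cite{D},
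\begin{equation}\label{minmax}
\lambda_{p,j}=\inf_{S}\ \sup_{\omega\in S-0}\frac{\|\omega\|^2}{\|\omega\|_-^2},\qquad\|\omega\|_-=\inf_{d\theta=\omega}\|\theta\|,
\end{equation}
where $S$ runs over the $j$-dimensional spaces of exact $L^2$ forms of degree $p$. So it is enough to consider $s=1,2,\dots$.

Let $\cB(Y)$ be the complex of sequences $(\omega_s)_{s\ge1}$ of forms on $Y$ such that, on each compact set, the $L^2(g_{(s)})$-norms of $\omega_s$ and $d\omega_s$ are bounded in $s$. Put $\cB_\phi=\phi^{1/2}\cB$. Define a system $\cT$ by
\[
\cT_\phi^k=\cB_\phi^k\oplus\cB_\phi^{k-1},\qquad d(\omega,\theta)_s=(d\omega_s,\ \omega_{s+1}-\omega_s-d\theta_s).
\]
It maps to $\cA$ by $(\omega,\theta)\mapsto\omega_1$. Applied to invariant open sets, these constructions give complexes of sheaves on $G\backslash Y$. They are fine, because $|d\rho|$ is independent of $s$ when $\rho$ is an invariant function.

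\begin{lemma}\label{poinc}
Let $\mathcal F$ be $\cA$, $\cB$ or $\cT_\phi$. For an open interval $I$, the pullback $\mathcal F(Y)\to\mathcal F(I\times Y)$ is a quasi-isomorphism. For $r_0>0$, so is the restriction $\mathcal F(N)\to\mathcal F(\{r<r_0\})$.
\end{lemma}
\begin{proof}
Use product metrics. A homotopy inverse to the pullback is restriction to $\{t\}\times Y$, averaged over $t$ against a bump function. The homotopy is integration along $I$ starting from $t$, averaged in the same way. The local $L^2$-bounds of these operators do not depend on the metric of $Y$. This proves the first claim for $\cA$ and $\cB$, and hence for $\cT_\phi$. The second follows from the Mayer--Vietoris sequence of $\{r<r_0\}$ and $\{r>0\}$.
\end{proof}

A \emph{weighted complex} $E$ is a finite direct sum of complexes $\R\eta$ and $\R\xi\to\R\eta$, with $d\xi=\eta$. Each basis vector carries a weight in $\Lambda$, and the weight of $\xi$ is at least that of $d\xi$. We call $E$ \emph{reduced} if these inequalities are strict. The spans $E_\phi$ of the basis vectors of weight at most $\phi$ form a system.

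Let $K$ be a system of complexes with tame cohomology of finite total dimension, which is acyclic for small $\phi$. Then there is a quasi-isomorphism $E\to K$ with $E$ reduced. For each bar $[\beta,\delta)$, choose a generating cocycle in $K_\beta$ and, if $\delta\ne\infty$, a primitive for it in $K_\delta$. A weighted complex is a bounded complex of projective systems, so morphisms out of it in the derived category are represented by chain maps.

Give $E$ the norms $|\cdot|_s$ in which the basis is orthogonal and a vector of weight $\gamma$ has squared norm $\gamma(s)$. Let $\cB(E)$ be the complex of bounded sequences, and define $\cT(E)$ from it as above. A map of systems $E\to\cT(Y)$ is the same as a sequence of chain maps $f_s$ and homotopies $h_s$, uniformly bounded on compact sets, with
\[
f_{s+1}-f_s=dh_s+h_sd .
\]
We call it a \emph{model} if $f:\cB(E)\to\cB(Y)$ is a quasi-isomorphism. In that case each $f_s:E\to\cA(Y)$, being a direct summand of $f$, is a quasi-isomorphism. By the five lemma, so is the extension
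\begin{equation}\label{ext}
\cT_\phi(E)\to\cT_\phi(Y),\qquad(v,v')\mapsto(f_sv_s,\ h_sv_s+f_{s+1}v'_s).
\end{equation}

We will use the following observation about a sequence of complexes of Hilbert spaces with closed differentials.
\begin{quote}
$(*)$ If the complex of graph-norm bounded sequences is acyclic, then there is one constant $C$ such that every cocycle $z$, in any of the complexes, has a primitive of norm at most $C\|z\|$.
\end{quote}
Each complex has such a constant by the open mapping theorem. If the best constants were unbounded, some sequence of unit cocycles would have no bounded primitive.

The next lemma is a version of the homotopy invariance of Gromov and Shubin \cite{GS}.

\begin{lemma}\label{spec}
Let $E\to\cT(Y)$ be a model, with $Y$ closed. Then the conclusion of Theorem \ref{main} holds for $Y$, with the bars of $\HH^p(E_\phi)$.
\end{lemma}
\begin{proof}
Apply $(*)$ to $\Cone(f_s)$. Projecting onto the cocycles and taking the least primitive gives a uniformly bounded contraction. Its matrix entries give chain maps $f_s'$ to $E$ and null-homotopies of $1-f_sf_s'$ and $1-f_s'f_s$. Let $C$ bound all of these operators and $f_s$. For exact $\omega$,
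\[
\|\omega\|_-\le C\|f_s'\omega\|_-+C\|\omega\| .
\]
Suppose that $\|\omega\|^2\le\lambda\|\omega\|_-^2$ on a subspace $S$, with $\lambda\le1/(4C^2)$. Then $f_s'$ is injective on $S$, and $\|f_s'\omega\|^2\le4C^4\lambda\|f_s'\omega\|_-^2$ there. The same holds in the other direction. So the numbers (\ref{minmax}) for $Y$ and for $E$ are comparable as soon as either is small enough. Those for $E$ are the ratios $|d\xi|_s^2/|\xi|_s^2$.
\end{proof}

Now consider (\ref{slice}), and suppose that $E\to\cT(L)$ is a reduced model. The one-dimensional summands of $E$ give a basis of $\HH^*(L)$. After a change of basis which preserves each $E_\phi$, some of them form a basis of the image of $\HH^*(N)$. We make the following list. Each item comes with a degree $k$ and a pair $\beta<\delta$.
\begin{enumerate}
\item[I.] The summands $\R\xi\to\R\eta$. Here $\eta$ has degree $k$ and weight $\beta$, and $\xi$ has weight $\delta$.
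\item[II.] The one-dimensional summands $\R\eta$ in the image of $\HH^*(N)$. Here $\eta$ has degree $k$ and weight $\beta$, and $\delta=\infty$.
\item[III.] The other one-dimensional summands, which we write as $\R\xi$. Here $\xi$ has degree $k-1$ and weight $\delta$, and $\beta=0$.
\item[IV.] The members of a basis of $\Ker(\HH^k(N)\to\HH^k(L))$, with $\beta=0$ and $\delta=\infty$.
\end{enumerate}
For each item, define $\beta^+$ using $\mu=2k-\nu$. Let $\widehat E$ be the weighted complex with one summand for each item. The summand has a vector $\widehat\eta$ of degree $k$ and weight $\beta^+$. In types I and III it also has a vector $\widehat\xi$ of weight $\delta$, with $d\widehat\xi=\widehat\eta$. Define $\res:\widehat E\to E$ by sending $\widehat\xi$ to $\xi$, and $\widehat\eta$ to $\eta$ in types I and II and to $0$ in types III and IV.

\begin{lemma}\label{cone}
There is a model $\widehat E\to\cT(N)$ whose restriction to $N'$ is the composite $\widehat E\to E\to\cT(L)\to\cT(N')$.
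\end{lemma}
\begin{proof}
Take $g_{(s)}^*=g_V^*+e^{2s}\sum_j\mathfrak X_j\otimes\mathfrak X_j$, where $g_V^*$ is the fiberwise Euclidean dual metric. Dilation by $e^s$ is an isometry from $g_{(s)}$ to $e^{-2s}g_{(0)}$. Put $t=\log r$, $t_+=\max(t,0)$ and $\overline g=e^{-2t_+}g_{(0)}$. On $\{t\ge0\}=[0,\infty)\times L$ we have $\overline g=dt^2+g^L_{(t)}$, where $g^L_{(t)}$ is a family (\ref{cometric}) on $L$. After the dilation, the norms which define $\cB(N)$ are given on $k$-forms by
\begin{equation}\label{norm}
\|\omega\|_{k,s,T}^2=\int_{\{t\le s+T\}}e^{(2k-\nu)(s-t_+)}\,|\omega|_{\overline g}^2\,d\vol_{\overline g},\qquad T\ge0 .
\end{equation}

\emph{Reduction to the half-line.} Put $f_i=f_1$ and $h_i=0$ for $i\le0$. For $v\in E$, define a form on $\R\times L$ by
\[
\overline v=(i+1-t)f_iv+(t-i)f_{i+1}v+dt\wedge h_iv,\qquad i\le t\le i+1 .
\]
Then $d\overline v=\overline{dv}$, and the norm of $\overline v$ on the slice at $t\ge0$ is $\lesssim|v|_t$. In type II, modify $\overline\eta$ on $\{t<0\}$ so that it extends to a closed form on $N$. In type IV, let $\overline\eta$ be a closed representative with compact support in $\{t<0\}$.

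Let $Z$ be the complex of $E$-valued $L^2_{loc}$ forms on $[0,\infty)$ with $L^2_{loc}$ differential, whose function coefficients of types I and III vanish at $0$. Add to it a copy of $\R$, located at $t=0$, for each item of type IV. Give $Z$ the norm density $|\cdot|_t^2\,dt$, together with a point mass at $0$ which records the initial values of type II and the coefficients of type IV. Then (\ref{norm}) makes sense on $Z$ and defines a complex $\cB(Z)$. Extend the coefficients to $t\le0$, functions as constants and $1$-forms by zero. The rule $\alpha\otimes v\mapsto\alpha\wedge\overline v$ defines a chain map $\Psi:Z\to\cA(N)$, which is bounded for all of these norms.

We claim that $\Psi:\cB(Z)\to\cB(N)$ is a quasi-isomorphism. Cover $N$ by $Y_0=\{t<2\}$ and $Y_i=\{i<t<i+2\}$, $i\ge1$. Over $Y_0$, the cohomology of $Z$ is spanned by the items of types II and IV, so it maps isomorphically to $\HH^*(N)$. Over $Y_i$, and over the overlaps, the operators of Lemma \ref{poinc} and the $h_i$ identify $\Psi$ with $f_i$, up to uniformly bounded homotopy equivalences. By $(*)$, cocycles of $\Cone(\Psi)$ have primitives over each of these sets, with a uniform bound.

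Let $z$ be a cocycle of $\Cone(\Psi)$, with such primitives $z_i$ over $Y_i$. On $Y_i\cap Y_{i+1}$ write $z_{i+1}-z_i=dz_i'$, again with the uniform bound. Let $\rho_i(t)$ pass from $0$ to $1$ across this overlap. The elements $z_i+d(\rho_iz_i')$ glue to a primitive of $z$. Its norm on $Y_i$ is bounded by a constant times the norm of $z$ on $Y_{i-1}\cup Y_i\cup Y_{i+1}$.

The weight in (\ref{norm}) varies by a bounded factor on such a set, and $\|\cdot\|_{k-1,s,T}\le e^T\|\cdot\|_{k,s,T}$. So a bounded sequence of cocycles in $Z^{k+1}\oplus\cA^k(N)$ is bounded for the norms $\|\cdot\|_{k,s,T}$, and so are the primitives just constructed. The components of these primitives then lie in $\cB^k(Z)$ and $\cB^{k-1}(N)$. This proves the claim.

\emph{Computation on the half-line.} The complex $Z$ is a direct sum over the items. Fix one of type I. After division by $e^{\mu s}$, the squared norms of $u\xi$, of $v\,dt\,\xi+w\eta$ and of $z\,dt\,\eta$ are
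\[
\int e^{2(t-s)}cu^2,\qquad\int(cv^2+bw^2),\qquad\int e^{2(s-t)}bz^2 .
\]
In type III we omit $\eta$. In type II we omit $\xi$ and add $w(0)^2$. The integrals are over $[0,s+T]$. In the estimates below, the part over $[s,s+T]$ is controlled by the fundamental theorem of calculus, so we work on $[0,s]$. We use Hardy's inequality for $\gamma\in\Lambda$:
\begin{equation}\label{hardy}
\int_0^s\gamma u^2\lesssim\int_0^s\gamma u'^2\quad\text{if }a(\gamma)>0,\ u(s)=0,\ \text{ or if }a(\gamma)<0,\ u(0)=0 .
\end{equation}

The summand of $\cB(Z)$ has no cohomology in degree $k+1$. If $a(b)\le0$, then $w=\int_0^tz$ gives a bounded primitive $w\eta$ of $z\,dt\,\eta$, by (\ref{hardy}) with $\gamma=e^{-2t}b$. If $a(b)>0$, take $w=\int_s^tz$ and $\gamma=b$. Here $w(0)^2\lesssim\int_0^1(w^2+z^2)$, and in type I we restore the boundary condition by subtracting $w(0)\,d(\max(1-t,0)\xi)$. There are no nonzero cocycles in degree $k-1$.

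In type II, the cocycles of degree $k$ are the constant multiples of $\eta$, and $\eta$ has squared norm $\asymp e^{\mu s}I_+\asymp\beta^+$. In type IV the generator has squared norm $e^{\mu s}=\beta^+$.

In types I and III, the cocycles of degree $k$ are the $d(u\xi)$ with $u(0)=0$. We have
\[
\int_0^se^{2(t-s)}cu^2\lesssim\int_0^scu'^2+c(s)u(s)^2,\qquad c(s)u(s)^2\lesssim\int_{s-1}^sc(u^2+u'^2).
\]
For the first inequality, apply (\ref{hardy}) to $u$ with $\gamma=c$ if $a(c)<0$, and to $u-u(s)$ with $\gamma=e^{2t}c$ if $a(c)\ge0$. So a bounded sequence $d(u_s\xi)$ is a coboundary in $\cB(Z)$ exactly when $\delta(s)u_s(s)^2$ is bounded. By Lemma \ref{ric}, the sequences $u_s(s)$ which occur are exactly those for which $\beta^+(s)u_s(s)^2$ is bounded. They are realized by multiples of $\chi_s=\min(1,y/y(s))$.

Send $\widehat\xi$ to $\chi_s\xi$ and $\widehat\eta$ to $d(\chi_s\xi)$ in types I and III, and send $\widehat\eta$ to the generator in types II and IV. We have shown that this defines a quasi-isomorphism $\cB(\widehat E)\to\cB(Z)$.

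\emph{The homotopies.} Define $\Theta:[1,\infty)\times N\to N$ by $\Theta(s,z)=e^sz/\max(1,r(z))$. In types II and IV, assign to $\widehat\eta$ the form $\Theta^*\overline\eta$. In types I and III, extend $y$ by zero to $t\le0$, and assign to $\widehat\xi$ and $\widehat\eta$ the forms
\[
\Xi=\frac{\Theta^*(y\overline\xi)}{y(s)},\qquad d\Xi=\frac{\Theta^*d(y\overline\xi)}{y(s)}-\frac{\kappa(s)}{c(s)}\,ds\wedge\Xi .
\]
These pullbacks make sense, since $\Theta(s,\cdot)$ is a dilation on $\{r<1\}$ and the forms are piecewise smooth in $t$ for $t>0$. Write each of the assigned forms as $\omega(s)+ds\wedge\theta(s)$, and put $\widehat f_i=\omega(i)$ and $\widehat h_i=\int_i^{i+1}\theta(s)\,ds$. The homotopy formula gives $\widehat f_{i+1}-\widehat f_i=d\widehat h_i+\widehat h_id$.

On $N'$ we have $t\circ\Theta=s$, so $\widehat f=f\circ\res$ and $\widehat h=h\circ\res$ there. On $\{r<1\}$, the map $\widehat f$ is the composite of the two quasi-isomorphisms above. There the $ds$-component of a pullback by $\Theta$ is obtained by contracting the other component with $r\partial_r$, which has length at most $1$. The last term of $d\Xi$ has squared norm $\lesssim(\kappa/c)^2\delta\lesssim\beta^+$. So $\widehat h$ is bounded. By Lemma \ref{poinc}, $(\widehat f,\widehat h)$ is a model.
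\end{proof}

For complexes $K_1\to K_0\leftarrow K_2$, let $K_1\times_{K_0}K_2=\Fib(K_1\oplus K_2\to K_0)$ denote the homotopy fiber product. Lemma \ref{cone} gives maps of systems
\[
\widehat E\ \longrightarrow\ \widetilde P=E\times_{\cT(N')}\cT(N)\ \longrightarrow\ P=E\times_{\cA(N')}\cA(N).
\]

\begin{lemma}\label{ident}
\begin{enumerate}
\item[(a)] $\HH^k(\widehat E)\to\HH^k(P)$ is injective, with image $\sigma_{2k-\nu}\HH^k(P)$.
\item[(b)] $\HH^k(\widehat E_\phi)\to\HH^k(\widetilde P_\phi)$ is bijective for $k\le k_m(\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\check E_\phi\subset\widehat E$ be spanned by the $\widehat\xi$ with $\delta\le\phi$ and the $\widehat\eta$ with $\beta\le\phi$. It contains $\widehat E_\phi$ and maps to $P_\phi$. Put $P_\infty=\bigcup_\phi P_\phi$. The map $\widehat E\to P_\infty$ is a quasi-isomorphism, because $f_1$ and $\widehat f_1$ are. The map $\widehat E/\check E_\phi\to P_\infty/P_\phi=E/E_\phi$ is bijective. So $\HH^k(P)=\HH^k(\check E)=\bigoplus\R[\beta,\delta)$, summed over the items of degree $k$. Inside it, $\HH^k(\widehat E)$ is $\bigoplus\R[\beta^+,\delta)$.

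(b) The operator $(v_s)\mapsto(v_{s+1}-v_s)$ on $\cB_\phi(E)$ has kernel $E_\phi$. Let $Q(E)$ be its cokernel, so that $\cT_\phi(E)/E_\phi\simeq Q(E)[-1]$. By (\ref{ext}), which is natural in the model, $\widetilde P_\phi\simeq\Fib(\cT_\phi(\widehat E)\to\cT_\phi(E)/E_\phi)$. Hence
\begin{equation}\label{junk}
\Cone(\widehat E_\phi\to\widetilde P_\phi)\simeq\Fib\big(Q(\widehat E)\to Q(E)\big)[-1].
\end{equation}
A basis vector whose weight $\gamma$ has $a(\gamma)<a(\phi)$ contributes nothing to $Q$. This is because the partial sums of an exponentially growing monomial are comparable to their last term.

By (\ref{cases}), in each degree $j$ the map $\res$ is a direct sum of two maps. One is a bijection of basis vectors which preserves weights. The other involves only weights with $a(\gamma)\le2j-\nu$. If $j<k_m(\phi)$ then $2j-\nu<a(\phi)$. So $Q(\widehat E)\to Q(E)$ is bijective in degrees below $k_m(\phi)$, and (\ref{junk}) has no cohomology in degrees at most $k_m(\phi)$.
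\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\phi_1<\dots<\phi_R$ include the jumps of all the $\cK^m$. Let $\mathcal O_i$ be the space of real sequences that are $O(\phi_i^{-1/2})$, so that $\mathcal O_{i+1}\subset\mathcal O_i$. For a system $K$ of complexes, put
\[
\Rees(K)=\Cone\Big(\bigoplus_{i<R}K_{\phi_i}\otimes\mathcal O_{i+1}\longrightarrow\bigoplus_{i\le R}K_{\phi_i}\otimes\mathcal O_i\Big),
\]
where the arrow is the difference of the two evident maps. This functor preserves quasi-isomorphisms. Multiplication, $(\omega,\theta)\otimes z\mapsto(z_s\omega_s)$, gives a map $\Rees(\cT)\to\cB$. Call a map from $K$ to sections or germs of $\cT$ \emph{good} if the induced map from $\Rees(K)$ to the corresponding sections or germs of $\cB$ is a quasi-isomorphism.

If $E$ has its weights among the $\phi_i$, then $\Rees(E)\to\cB(E)$ is a quasi-isomorphism, as one checks for each basis vector. So for such $E$ a good map is the same as a model. Sheaf cohomology on a compact Hausdorff space commutes with direct sums. Hence a map of systems of sheaves which is good at each point of a compact set $\Sigma$ remains good after applying $R\Gamma(\Sigma,\cdot)$.

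Define $\tK^m$ as in (\ref{W}), but start from $\tK^{n+1}=\cT$ and replace $\sigma$ by the ordinary truncation $\tau$, given at $\phi$ by $\tau_{\le k_m(\phi)}$. We prove the following by descending induction on $m$.
\begin{quote}
There is a map $\tK^m\to\cK^m$, compatible with $\cT\to\cA$, which is a quasi-isomorphism on $U_m$. For $x\in U_m$, the map $\tK^m_x\to\cT_x$ is good.
\end{quote}
For $m=n+1$ the set $U_m$ is empty. Assume the statement for $m+1$. Take $x\in X_m$, with a neighborhood (\ref{slice}), and put $O'=\R^m\times G\backslash N'\subset U_{m+1}$. Choose a reduced weighted complex
\[
E\simeq R\Gamma(O',\tK^{m+1})\simeq R\Gamma(O',\cK^{m+1}).
\]
Represent its map to $R\Gamma(O',\cT)\simeq\cT(L)$ by a chain map. By constructibility and Lemma \ref{poinc}, we may replace $O'$ here by the compact set $\{0\}\times G\backslash\{r=2\}$, and likewise for $\cB$. So the induction hypothesis implies that $E\to\cT(L)$ is a model.

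Let $j:U_{m+1}\to X$ be the inclusion. The cone of $\tK^{m+1}\to\cT$ is an iterated extension of direct images from strata in $U_{m+1}$. It is therefore unchanged by $Rj_*j^*$, which means that
\[
\tK^{m+1}_x\simeq(Rj_*j^*\tK^{m+1})_x\times_{(Rj_*j^*\cT)_x}\cT_x .
\]
The same holds for $\cK^{m+1}\to\cA$. By constructibility and Lemma \ref{poinc} again, this identifies $\tK^{m+1}_x\to\cK^{m+1}_x$ with $\widetilde P\to P$, and $\cT_x$ with $\cT(N)$.

Lemma \ref{ident} now shows that $\tau\,i_m^*\tK^{m+1}$ maps into $\sigma\,i_m^*\cK^{m+1}$, by a quasi-isomorphism. This induces the required map $\tK^m\to\cK^m$. The same lemma shows that the arrows in
\[
\widehat E\longleftarrow\tau\widehat E\longrightarrow\tau\widetilde P\simeq\tK^m_x
\]
are quasi-isomorphisms. They are compatible with the maps to $\cT_x$. Each weight of $\widehat E$ is a weight of $E$ or a jump of $\cK^m_x$. So $\tK^m_x\to\cT_x$ is good, by Lemma \ref{cone}. Nothing has changed on $U_{m+1}$, and the induction is complete.

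Finally, choose a reduced weighted complex $E\simeq R\Gamma(X,\tK^0)\simeq R\Gamma(X,\cW)$. Since $X$ is compact, the resulting map $E\to\cT(M)$ is a model. Lemma \ref{spec} gives the theorem. \qed

\section{Proof of Theorem \ref{cons}}\label{s3}

The preceding proof gives a rule for computing. If $E$ represents the hypercohomology of $\cW$ on the link of $x$, then $\widehat E$ represents $\cW_x$, and $\res$ represents the restriction map.

\medskip
(1) Take $\phi=e^{(u-n+1/2)s}$. Since $a(\phi)$ is not an integer, at this $\phi$ the operation $\sigma$ is the ordinary truncation to degrees at most $(u-m)/2$. So $i_m^*\cW_\phi$ lies in these degrees. We have $i_m^!Ri_{m'*}=0$ for $m'\neq m$, and $i_m^!Ri_{m*}$ is the identity. It follows from (\ref{W}) that $i_m^!\Cone(\cW_\phi\to\cA)$ lies in degrees greater than $(u-m)/2$. These two properties characterize $\cP_u$, together with its map to $R\pi_*\R$. A finite bar $[\beta,\delta)$ contains exactly $a(\delta)-a(\beta)$ of these monomials $\phi$. Now apply Theorem \ref{main}.

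\medskip
(2) Put $n_0=n-\dim X$ and $\psi=e^{-n_0s}$. On the principal stratum only type IV occurs, with weights $e^{(2k-n_0)s}$. So there $\cW_\phi\simeq0$ for $\phi<\psi$, and $\cW_\psi\simeq\pi_*\R$. We show by induction that on a stratum of codimension $l>0$ all weights are at least $\psi$, and $\cW_\psi$ has no cohomology in degrees $k\ge l/2$.

Here $\mu=2k-l-n_0$. In types I and II we have $\beta^+\ge\beta\ge\psi$. In types III and IV the Thom isomorphism gives $k\ge\dim V\ge l$, so $\mu>a(\psi)$ and (\ref{cases}) gives $\beta^+\ge\psi$. Degrees $k>l/2$ are excluded because $\mu>a(\psi)$. If $k=l/2$ then only types I and II occur, with $1\le b<c$. Then $I_+$ and $\sqrt{bc}$ are both unbounded, so $\beta^+>\psi$. This completes the induction.

By these stalk conditions and adjunction, the averaging map $\pi_*\R\to\R$ on the principal stratum extends to a map from $\cW_\psi$ to Deligne's intersection complex $\mathrm{IC}$. At $\phi=\psi$, no step of (\ref{W}) changes $\mathcal H^0$. So the canonical maps $\R_X\to\mathrm{IC}$ and $\R_X\to R\pi_*\R$ both factor through one map $\R_X\to\cW_\psi$. The dimension in (2) is therefore at most $\dim\Ker(\mathbb H^p(X;\cW_\psi)\to\HH^p(M;\R))$, which is the number of finite bars containing $\psi$.

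\medskip
(3) Away from the fixed set, $\cW$ jumps from $0$ to $\R$ at $e^{-s}$, and from $\R$ to $R\pi_*\R$ at $e^s$. This is clear on the principal stratum. At any other point with finite isotropy, $\HH^*(L)=\HH^*(S(V)/H)\otimes\HH^*(S^1)$ and $\nu=\dim V+1$. Inductively, the items of type II have $(k,\beta)=(0,e^{-s})$ and $(1,e^s)$, and so $\beta^+=\beta$. Those of type III, if any, have $(k,\delta)=(\nu-1,e^{-s})$ and $(\nu,e^s)$, and so $\beta^+=\delta$. There are no other items, and the assertion follows.

At a fixed point with $V=\C^q$, the link has the real cohomology of $\C P^{q-1}$. There is an item of type II in degree $0$, with $\beta^+=e^{-s}$, and one of type III in degree $2q$, with $\beta^+=\delta=e^s$. For $0<i<q$ there is an item of type I with $k=2i$ and $[\beta,\delta)=[e^{-s},e^s)$. For it, $\beta^+$ is $e^{-s}$, $1$ or $e^s$, according as $2i<q$, $2i=q$ or $2i>q$.

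Thus the only jumps of $\cW$ are $e^{-s}$, $1$ and $e^s$, which gives the orders $\epsilon$ and $\epsilon^2$. Comparing stalks by means of $\res$, the successive quotients are
\[
\cI_1,\qquad\bigoplus_{q_F\ \mathrm{even}}\R_F[-q_F],\qquad\cI_2[-1].
\]
The local system in the middle term is trivialized by a power of the Euler class. Their hypercohomology groups in degree $p$ count the basis vectors of degree $p$ in a reduced weighted complex for $R\Gamma(X,\cW)$. There are $\mathrm b_p(M)+J_p+J_{p+1}$ of these. \qed

\medskip\noindent
{\bf Example 1.} Consider the suspended Hopf action on $S^{2q}$, $q\ge2$, as in \cite{T} and \cite{L}. The group $\mathbb H^*(X;\cI_r)$ has one generator in degree $2i$ for $0\le2i\le q-r$, and one in degree $2i+1$ for $q-r<2i\le2q-2$. Hence $J_p=1$ if $p$ is even and $2\le p\le q$, or if $p$ is odd and $q<p<2q$. Otherwise $J_p=0$. The small eigenvalue is comparable to $\epsilon$ if $q$ is even and $p\in\{q,q+1\}$, and to $\epsilon^2$ in the other cases.

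\medskip
The next two examples have the form $M=G\times_HS(V\oplus\R)$, a union of two copies of $N$ along $N'$. By Lemmas \ref{spec} and \ref{cone} and the Mayer--Vietoris sequence, the small eigenvalues are given by the finite bars of $\widehat E\times_E\widehat E\simeq\widehat E\oplus\Fib(\res)$. These are the nonempty intervals among the following: $[\beta^+,\delta)$ in degree $k$, for types I and III, and $[\beta,\beta^+)$ in degree $k+1$, for types I and II.

\medskip\noindent
{\bf Example 2.} Let $U(2)$ act diagonally on $M=\C P^1\times S^4$, where $S^4\subset\C^2\oplus\R$. Then $X$ is a bigon, with orbits $U(2)$ over the interior and $S^3$ over the edges. By (\ref{cases}), away from the vertices the successive quotients of $\cW$ are the sheaves $R^k\pi_*\R[-k]$, with weights $e^{(2k-4)s}$. They are constant for $k=0,3$, and vanish on the edges for $k=1,4$.

At a vertex, $\nu=6$, and $E$ has generators of degrees $0,2,3,5$ and weights $e^{-4s},e^{-2s},e^{2s},e^{4s}$. The first and last give no finite bar. The second is of type II with $b=1$, so $\beta^+=e^{-2s}\ell_0$. The third is of type III with $c=1$, so $\beta^+=e^{2s}/\ell_0$. Hence the only small eigenvalues are
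\[
\lambda_{3,1}(\epsilon)\asymp\lambda_{4,1}(\epsilon)\asymp\frac1{\log(1/\epsilon)} .
\]

\medskip\noindent
{\bf Example 3.} Let $G=SU(3)\times U(1)^2$ and $H=T\times U(1)^2$, where $T$ is the diagonal torus. Let $T$ act on $(z',z'')\in V=\C^2\oplus\C^2$ by its first two diagonal entries, and let $U(1)^2$ rotate the first coordinates of $z'$ and $z''$. Then $\nu=14$, and $\HH^6(L)=\R$ gives an item of type II. By the proof of Lemma \ref{spec}, its weight $\beta$ is comparable to the least squared norm of a form representing a fixed generator. We estimate this norm.

On $L$ we have $d\vol_{g_\epsilon}\asymp\epsilon^{10}\prod_{i=1}^4(\epsilon+|z_i|)^{-1}d\vol_g$. So $\varrho=\epsilon+\min(|z'|,|z''|)$ satisfies $\int\varrho^{-2}d\vol_{g_\epsilon}\lesssim\epsilon^{10}s$. Give the $T$-bundle $SU(3)\times S^7\to L$ the following connection. Its first component is the Hopf connection of $z'/|z'|$ where $|z'|\ge\epsilon$, cut off at scale $\epsilon$ to a fixed smooth connection. Its second component is defined likewise from $z''$. Let $x$ and $y$ be the two curvature forms. Where $|z'|\ge\epsilon$, the form $x$ is pulled back from $\C P^1$, on which $G$ acts through a circle, and similarly for $y$. Hence $|x|,|y|\lesssim(\epsilon\varrho)^{-1}$ in the metric $g_\epsilon$. Also, $x^2$ and $y^2$ are supported in $\{|z'|\le\epsilon\}$ and $\{|z''|\le\epsilon\}$.

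The associated $SU(3)$-bundle is canonically trivial. Its Chern--Simons forms, suitably normalized, satisfy
\[
d\zeta_3=x^2+xy+y^2,\qquad d\zeta_5=xy(x+y),\qquad|\zeta_i|\lesssim\epsilon^{-i}.
\]
Let $u$ pass from $0$ to $1$, linearly in $\log|z'|$, on $\{\epsilon\le|z'|\le\frac12\}$. The forms
\[
\alpha=du\wedge\zeta_3\wedge y,\qquad\alpha'=(x+y)\wedge\zeta_5-xy\wedge\zeta_3
\]
are closed, with $\|\alpha\|^2\lesssim\epsilon^2/s$ and $\|\alpha'\|^2\lesssim s/\epsilon^2$. Where $|z'|,|z''|\ge\epsilon$, the form $\zeta_3\wedge y$ is closed and independent of $\epsilon$, so the class of $\alpha$ is independent of $\epsilon$. There $\zeta_3\wedge\zeta_5$ restricts to a volume form on the $SU(3)$-orbits. So $\int_L\alpha\wedge\alpha'=\pm\int_Ldu\wedge xy\wedge\zeta_3\wedge\zeta_5$ is a nonzero constant.

By the Cauchy--Schwarz inequality, $\beta=e^{-2s}/\ell_0$. Since $\mu=-2$, we get $\beta^+=e^{-2s}\ell_1$. Therefore $SU(3)\times_TS^8$ has an eigenvalue on exact $7$-forms which is comparable to
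\[
\frac1{\log(1/\epsilon)\,\log\log(1/\epsilon)} .
\]

\section{Remarks}\label{s4}

\noindent
1. Example 1 contradicts \cite[Theorem 1]{L} whenever $q\ge3$. Here is a verification that does not use Theorem \ref{main}.

\begin{proposition}\label{false}
For the suspended Hopf action on $S^6$, the kernel of $\HH^3(X;\R)\to\HH^3(S^6;\R)$ is nonzero, but $\inf_\epsilon\lambda_{3,1}(\epsilon)>0$.
\end{proposition}
\begin{proof}
The space $X$ is the suspension of $\C P^2$, so $\HH^3(X;\R)=\R$. Let $\theta$ be the Hopf connection on $S^5$, and put $\omega=d\theta$. For the round metric,
\[
g_\epsilon=dr^2+A^2\theta^2+\sin^2r\;g_{\C P^2},\qquad A=\frac{\epsilon\sin r}{\sqrt{\epsilon^2+\sin^2r}} .
\]
This is $U(3)$-invariant, and $g_\epsilon\le g$. Let $\alpha$ be a smooth exact $3$-form and let $\overline\alpha$ be its average over $U(3)$. Each element of $U(3)$ is $\exp Y$ with $Y$ in a bounded set, and
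\[
(\exp Y)^*\alpha-\alpha=d\int_0^1(\exp tY)^*i_Y\alpha\,dt .
\]
So $\alpha-\overline\alpha$ has a primitive of norm at most $C\|\alpha\|$, with $C$ independent of $\epsilon$.

An invariant $3$-form is $v(r)\,dr\wedge\omega+w(r)\,\theta\wedge\omega$, and it is closed only if $w=0$. Thus $\overline\alpha=d(u\omega)$, where $u=\int_{\pi/2}^rv$. At a pole, $u\omega$ grows at most like the inverse square of the distance. So it is square-integrable, and the equation holds distributionally on $S^6$. Up to a common constant, $\|u\omega\|^2=\int u^2A\,dr$ and $\|\overline\alpha\|^2=\int v^2A\,dr$. Since $A$ increases toward $r=\pi/2$,
\[
u(r)^2A(r)\le\frac\pi2\,\Big|\int_{\pi/2}^rv^2A\Big| .
\]
Hence $\|u\omega\|\le\frac\pi2\|\overline\alpha\|\le\frac\pi2\|\alpha\|$. Now use (\ref{minmax}).
\end{proof}

The step which fails in \cite{L} is its Lemma 1, which identifies the cohomology of the square-integrable basic forms with $\HH^*(X;\R)$. The form $\omega$ above is closed, basic and square-integrable, and has no basic primitive, although $\HH^2(X;\R)=0$. By Theorem \ref{cons}(2), the bound of \cite{L} does hold whenever $\HH^p(X;\R)\to\mathrm{IH}^p(X)$ is injective, for instance for locally free actions.

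\medskip\noindent
2. If there is only one orbit type then $\cW$ is the Leray filtration. Theorem \ref{main} then says that the differential $d_r$ of the Leray spectral sequence, $r\ge2$, produces eigenvalues of order $\epsilon^{2r-2}$, in agreement with \cite{MM} and \cite{F}. Bar codes were used to describe the small eigenvalues of the Witten Laplacian in \cite{LNV}. Filtrations indexed by iterated logarithms appear in \cite{HKKP}, in connection with gradient flows for quiver representations.

\medskip\noindent
3. The constants implicit in Theorem \ref{main} depend on the metrics of $M$ and $G$. We do not claim that the ratios $\lambda_{p,j}\,\delta_j/\beta_j$ converge. The proof uses the exact scaling of the slice model, so it does not apply to a general collapse with curvature bounded below.

\end{document}
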